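\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{propn}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\SA}{{\mathsf A}}\newcommand{\SB}{{\mathsf B}}
\newcommand{\SC}{{\mathsf C}}\newcommand{\SD}{{\mathsf D}}
\newcommand{\SM}{{\mathsf M}}\newcommand{\SQ}{{\mathsf Q}}
\newcommand{\ST}{{\mathsf T}}
\newcommand{\su}{{\mathsf u}}\newcommand{\sv}{{\mathsf v}}
\newcommand{\CA}{{\mathcal A}}\newcommand{\CB}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}\newcommand{\CD}{{\mathcal D}}
\newcommand{\CH}{{\mathcal H}}\newcommand{\CL}{{\mathcal L}}
\newcommand{\CM}{{\mathcal M}}\newcommand{\CT}{{\mathcal T}}
\newcommand{\BC}{{\mathbb C}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

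\title{Completeness of the Bethe Ansatz for Cyclic Sine-Gordon Chains:\\
a Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{N11} the transfer matrix of the lattice sine-Gordon model in a generic cyclic
representation was stated to have simple spectrum, described completely by polynomial solutions
of a Baxter equation. We show that the Baxter equation printed there is incorrect, and we give a
short self-contained proof of the corrected theorem for the same representations. The proof covers
the separation of variables, the simplicity of the spectrum, the eigenvalues and eigenstates, the
completeness of the Bethe equations and the $\SQ$-operator. The separated basis is generated from
one arbitrary eigenvector, and the Baxter polynomial is given by Cramer's rule.
\end{abstract}

\tableofcontents

\section{Introduction}

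In \cite{N11} Niccoli studied the transfer matrix $\ST(\la)$ of the lattice sine-Gordon (SG) model
in the twisted cyclic representations, which generalize those solved in \cite{NT,GN10}. His main
result consists of Theorems 1--5 and Section 4.6 of \cite{N11} and concerns almost all values of
the parameters. It says that Sklyanin's separation of variables (SOV) \cite{Sk} applies, that the
spectrum of $\ST$ is simple, and that the eigenvalues are the solutions of a determinant equation.
It says further that each eigenvalue $t(\la)$ determines one polynomial $Q$, free from $p$-strings,
with
\begin{equation}\label{hom}
t(\la)Q(\la)=a(\la)Q(\la/q)+d(\la)Q(q\la),
\end{equation}
and that these polynomials give the eigenstates, a complete system of Bethe equations and a
$\SQ$-operator. Our purpose is a simpler proof. We must first say which statement can be proved.

\medskip
{\bf The printed statement}: It is false, so we do not prove it as it stands. In Section 3.2.2 of
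\cite{N11} the coefficients $a,d$ are fixed by their averages alone. The coefficients of an SOV
representation must also satisfy $a(\la)d(\la/q)=\Delta(\la)$ at the separated points, where
$\Delta$ is the quantum determinant, and the printed ones do not. We show in Appendix \ref{appB}
that Theorem 2 of \cite{N11} fails for one site and every $p$, and that its Theorems 2 and 3
cannot both hold for any number of sites. We also show that, for almost all parameters, no Laurent
polynomial factorization of $\Delta$ makes \eqref{hom} solvable. Theorems 1 and 4 of \cite{N11}
are correct and are proved again below.

\medskip
{\bf The corrected statement}: We take a factorization $a(\la)d(\la/q)=\Delta(\la)$ and replace
\eqref{hom} by
\begin{equation}\label{inhom}
t(\la)Q(\la)=\mu\,a(\la)Q(\la/q)+\mu^{-1}d(\la)Q(q\la)+F(\la^p,\mu).
\end{equation}
Here $F$ is explicit and independent of $t$, and $\mu$ is an auxiliary constant. With this
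equation every item in the list above has a counterpart, valid for every number of sites, every
odd $p\ge3$ and almost all parameters (Theorems \ref{thmSOV}--\ref{thmQ}). Besides the term $F$,
there are three differences of form. The degree of $Q$ changes. The polynomial $Q$ is even for one
factorization and real for another. Finally, each separated variable enters the eigenstates with
its own value of $\mu$.

\medskip
{\bf Earlier work}: Most of the objects we use come from the closely related $\tau_2$-model. The
average values and their multiplicativity are due to Tarasov \cite{Ta}. The functional equation
for the eigenvalues is the truncated fusion relation of \cite{BBP,Ba04}; see \cite{LLB} for a
recent treatment of a special case by matching polynomials. Its link with SOV is in
\cite{GIPS,GN12}. Our SOV coefficients are those of Grosjean and Niccoli \cite{GN12}, who respect
the quantum determinant condition and obtain polynomial solutions on a subvariety of
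representations. That the homogeneous Baxter equation lives on an algebraic curve is known from
\cite{BS,FK}.

Equation \eqref{inhom} was proposed for the $\tau_2$-model by Xu, Cao, Cui, Yang, Shi and Wang
\cite{Xu}, with numerical evidence for its completeness. Completeness of equations of this type
has been proved for other chains in \cite{KMN,CYSW,MNP}. We have not found in the literature the
counterexamples of Appendix \ref{appB}, or the determinant proof of completeness given here.

\subsection{Method}

The proof in \cite{N11} builds the SOV basis by a recursion on kernels of subchains, as do
\cite{NT,GIPS,GN12}. It then obtains $Q$ by following the common zeros of three cofactors. We need
neither step. We use three observations instead.
\begin{itemize}
\item[i)] Tarasov's formula for the averages follows directly from the $q$-binomial theorem.
It is therefore available before any diagonalization.
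\item[ii)] Once the averages are known, any common eigenvector of $\SB(\la)$ generates the SOV
basis under the action of $\SA(\la)$. Using $\SA$ as a shift operator is Sklyanin's idea, and
\cite{MNP} generates a cyclic SOV basis in this way from an explicit reference state. We never
need to know the initial vector.
\item[iii)] On a $p$-string the Baxter operator is a $p\times p$ matrix, whose determinant equals
$F$ exactly when $t$ is an eigenvalue. Cramer's rule then solves \eqref{inhom} without
denominators, and it also gives the converse.
\end{itemize}
The only facts about the model that we quote are the Yang-Baxter relation and the value of the
quantum determinant. No lemma of \cite{N11} is used.

\subsection{Plan of the paper}

Section 2 defines the model. Section 3 computes the averages and constructs the SOV basis.
Section 4 describes the spectrum. Appendix \ref{appA} gives a short proof of the part of
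Theorem 2 of \cite{N11} that is valid, and Appendix \ref{appB} contains the counterexamples.

\section{The lattice SG model}

\subsection{Notation and first properties}

Let $q$ be a primitive root of unity of order $p=2l+1\ge3$. We put
$q^{1/2}=q^{l+1}$,\footnote{The other sign of $q^{1/2}$ is absorbed by $\su_j\to-\su_j$.}
$\La=\la^p$ and $[x]=x-x^{-1}$. A Laurent polynomial has \emph{degree at most $m$} if its
exponents lie in $\{-m,\dots,m\}$, and \emph{degree exactly $m$} if moreover both $\la^{m}$ and
$\la^{-m}$ occur. We write $f^*(\la)=f(\la^*)^*$ and call $f$ \emph{real} if $f^*=f$. A
\emph{$p$-string} is a set $\{\la_0,q\la_0,\dots,q^{2l}\la_0\}$ with $\la_0\ne0$. A function is
\emph{free from $p$-strings} if it vanishes identically on none of them.

On $\CH=(\BC^p)^{\otimes N}$ let $\su_j,\sv_j$ be unitary operators acting on the $j$-th factor,
with $\su_j\sv_j=q\sv_j\su_j$, $\su_j^p=U_j$ and $\sv_j^p=V_j$, where $U_j,V_j$ are phases. The
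Lax and monodromy matrices are
\begin{equation}\label{Lax}
L_j(\la)=\begin{pmatrix}
\su_j(q^{-1/2}\kappa_j^2\sv_j+q^{1/2}\sv_j^{-1}) & -i\kappa_j[\la\sv_j/\xi_j]\\[2pt]
-i\kappa_j[\la\sv_j^{-1}/\xi_j] & \su_j^{-1}(q^{1/2}\sv_j+q^{-1/2}\kappa_j^2\sv_j^{-1})
\end{pmatrix},
\end{equation}
\begin{equation}
\SM(\la)=\begin{pmatrix}\SA(\la)&\SB(\la)\\ \SC(\la)&\SD(\la)\end{pmatrix}
=L_N(\la)\cdots L_1(\la),\qquad \ST(\la)=\SA(\la)+\SD(\la).
\end{equation}
As in \cite{N11}, the numbers $\kappa_j^2,\xi_j^2$ are real and nonzero, and the products
$\kappa_j\xi_j$ are all real or all imaginary. Multiplying $\la$ and all $\xi_j$ by $i$ exchanges
the two cases, so we assume that the $\kappa_j\xi_j$ are real. We set $n=N$ for odd $N$ and
$n=N-1$ for even $N$. Thus $n$ is odd, and an even Laurent polynomial of degree at most $n-1$ is
zero as soon as it vanishes at $n$ nonzero points with distinct squares.

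The matrix $\SM$ satisfies the six-vertex Yang-Baxter relation, and its quantum determinant is a
scalar \cite{IK,NT}. We use the following standard consequences. Each of
$\SA,\SB,\SC,\SD,\ST$ is a commuting family, and
\begin{gather}
[\la/\nu]\,\SA(\nu)\SB(\la)=[q\la/\nu]\,\SB(\la)\SA(\nu)-[q]\,\SB(\nu)\SA(\la),\label{AB}\\
x(\la)y(q\la)=y(\la)x(q\la)\quad\text{for the two entries $x,y$ of a column of $\SM$},\label{col}\\
\SA(\la)\SD(\la/q)-\SB(\la)\SC(\la/q)=\Delta(\la)\equiv
\prod_{j=1}^N\Big(1+\frac{\kappa_j^2\la^2}{q\,\xi_j^2}\Big)
\Big(1+\frac{q\,\kappa_j^2\xi_j^2}{\la^2}\Big).\label{qdet}
\end{gather}
For even $N$ we put $\Theta=\prod_j\sv_j^{(-1)^{j+1}}$ and
$c_\pm=\prod_j(-i\kappa_j\xi_j^{\mp1})$. The numbers $c_\pm$ are real.

\begin{lem}\label{first}
The entries of $\SM$ have degree at most $N$, with $\SA,\SD$ even and $\SB,\SC$ odd. They satisfy
$\SA(\la)^\dagger=\SD(\la^*)$ and $\SB(\la)^\dagger=-\SC(\la^*)$. For even $N$, the operator
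$\Theta$ commutes with $\SA$ and $\SD$, one has $\Theta\SB=q\SB\Theta$, and the coefficients of
$\la^{\pm N}$ in $\SA$ and $\SD$ are $c_\pm\Theta^{\mp1}$ and $c_\pm\Theta^{\pm1}$.
\end{lem}

\begin{proof}
The parities and the adjoints can be read from \eqref{Lax}, and they pass to products because
different sites commute. With $G={\rm diag}(q^{1/2},q^{-1/2})$ we have
$\Theta L_j\Theta^{-1}=G^{(-1)^j}L_jG^{(-1)^j}$, hence $\Theta\SM\Theta^{-1}=G\SM G^{-1}$. The
extreme coefficients come from taking an off-diagonal entry at every site.
\end{proof}

For even $N$ let $\vt$ run over the $p$-th roots of the scalar $\Theta^p$. Let
$\CH_\vt=\ker(\Theta-\vt)$, and let $\CT_\vt$ be the set of even Laurent polynomials of degree at
most $N$ whose coefficients of $\la^{\pm N}$ are $c_\pm(\vt+\vt^{-1})$. For odd $N$ there is a
single sector: $\Theta=\vt=1$, $\CH_\vt=\CH$, and $\CT_\vt$ consists of all even Laurent
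polynomials of degree at most $N-1$. Put $\CT=\bigcup_\vt\CT_\vt$.

The coefficients of $\ST(\la)$ are commuting self-adjoint operators. So $\CH$ has an orthonormal
basis of common eigenvectors of $\ST$ and $\Theta$. The set $\Sigma_\ST$ of eigenvalues of $\ST$
consists of real elements of $\CT$.

\section{SOV representations}

\subsection{Average values}

The \emph{average} of a commuting family $f(\la)$ is
$\widehat f(\La)=\prod_{k=0}^{p-1}f(q^k\la)$. Let $\CA,\CB,\CC,\CD$ be the averages of
$\SA,\SB,\SC,\SD$, and let $\CM$ be the matrix they form. Put $K_j=\kappa_j^p$, $X_j=\xi_j^p$ and
$\gamma=(-i)^p$. Since $\prod_k(xq^k+yq^{-k})=x^p+y^p$, the averages of the entries of $L_j$ form
the scalar matrix
\begin{equation}\label{avL}
\CL_j(\La)=\begin{pmatrix}
U_j(K_j^2V_j+V_j^{-1}) & \gamma K_j[\La V_j/X_j]\\[2pt]
\gamma K_j[\La V_j^{-1}/X_j] & U_j^{-1}(V_j+K_j^2V_j^{-1})
\end{pmatrix}.
\end{equation}

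\begin{propn}[Tarasov \cite{Ta}]\label{average}
One has $\CM=\CL_N\cdots\CL_1$. In particular $\CA,\CB,\CC,\CD$ are scalars, and
$\det\CM=\widehat\Delta$.
\end{propn}

\begin{proof}
We use induction on $N$. An entry of $\SM$ has the form $g\,x(\la)+f(\la)y(\la)$. Here $x,y$ are
the entries of a column of $L_{N-1}\cdots L_1$, while $g$ and $f=f_+\la+f_-\la^{-1}$ are the
diagonal and the off-diagonal entry of a row of $L_N$. By \eqref{Lax},
$gf_\pm=q^{\pm1}f_\pm g$ and $f_+f_-=f_-f_+$.

Let $S$ be the shift $\la\to q\la$. Then $S^p=1$, so the average of a family $h(\la)$ is
$(h(\la)S)^p$. Put $Y_0=g\,x(\la)S$ and $Y_\pm=f_\pm\la^{\pm1}y(\la)S$. Using \eqref{col} we find
\[
Y_-Y_0=q^2Y_0Y_-,\qquad Y_0Y_+=q^2Y_+Y_0,\qquad Y_-Y_+=q^2Y_+Y_-.
\]
As $q^2$ is a primitive $p$-th root of unity, the $q$-binomial theorem gives
\[
(Y_-+Y_0+Y_+)^p=Y_-^p+Y_0^p+Y_+^p=Y_0^p+(Y_-+Y_+)^p=g^p\,\widehat x+\widehat f\;\widehat y .
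\]
This is the induction step. Finally
$\det\CL_j=(1+K_j^2\La^2/X_j^2)(1+K_j^2X_j^2/\La^2)$, which is the average of the $j$-th factor of
\eqref{qdet}.
\end{proof}

By Lemma \ref{first}, $\CD=\CA^*$ and $\CC=-\CB^*$.

\subsection{Generic representations}

\begin{defn}
A representation is \emph{generic} if
\begin{itemize}
\item[\rm(G1)] $\CB(\La)$ has $2n$ distinct zeros in $\BC\setminus\{0\}$;
\item[\rm(G2)] $\CA\,\CD\,(\CA-\CD)$ vanishes at none of them;
\item[\rm(G3)] $\Theta^{2p}\ne1$, in case $N$ is even.
\end{itemize}
\end{defn}

\begin{lem}\label{generic}
Almost all representations are generic.
\end{lem}

\begin{proof}
Condition (G3) is clear. Conditions (G1) and (G2) say that two extreme coefficients, a
discriminant and a resultant are nonzero. These are Laurent polynomials in $K_j,X_j,U_j,V_j$. A
nonzero Laurent polynomial is nonzero almost everywhere on a product of lines and circles, so one
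example suffices.

Let all the parameters be $1$. Then $\CM=(2+f\sigma^x)^N$ with $f=\gamma[\La]$, and
$2\CB=(2+f)^N-(2-f)^N$. This vanishes at the $n$ values $f=2i\tan(\pi k/N)$, $0\le k<N$,
$k\neq N/2$. Each of them gives two distinct real values of $\La$, and there
$\CA\CD=\det\CM=(4-f^2)^N\ne0$.

Now move $U_1$ slightly away from $1$, which preserves these properties. Writing
$(2+f\sigma^x)^{N-1}=\alpha+\beta\sigma^x$, we have
\[
\CA-\CD=2\alpha\,[U_1],\qquad \CB=\alpha f+2\beta/U_1 .
\]
A common zero would give $\alpha=\beta=0$. This is impossible because
$\alpha\pm\beta=(2\pm f)^{N-1}$.
\end{proof}

From now on the representation is generic. By (G3), the sets $\CT_\vt$ are disjoint.

\subsection{Choice of the coefficients}

We fix a \emph{factorization}
\begin{equation}\label{fact}
\Delta(\la)=a(\la)\,d(\la/q),
\end{equation}
in which $a$ has degree exactly $m$ and $d$ has degree at most $m$, for some $m$. Necessarily
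$m\ge N$, and $\widehat a\,\widehat d=\det\CM$. Two choices will be useful.
\begin{itemize}
\item The \emph{real factorization} has $m=N$ and $d=a^*$:
\[
a(\la)=\prod_j\big(1+\kappa_j^2-i\kappa_j[q^{-1/2}\la/\xi_j]\big),\qquad
d(\la)=\prod_j\big(1+\kappa_j^2+i\kappa_j[q^{1/2}\la/\xi_j]\big).
\]
\item The \emph{even factorization} has $m=n+1$. Here $a$ is the product of the factors of
\eqref{qdet} with $j\le m/2$, and $d(\la/q)$ is the product of the remaining ones.
\end{itemize}

\noindent{\bf Remark 1.} If the zeros of $\Delta$ are simple, no factorization is both even and
real. Such a factorization would give $\Delta(q^{1/2}\la)=|a(q^{1/2}\la)|^2$ for imaginary $\la$,
whereas the left side changes sign on that axis.

\subsection{Construction of the $\SB$-eigenbasis}

Let $\langle0|$ be any common left eigenvector of the commuting family $\SB(\la)$. Its eigenvalue
is odd, has degree at most $n$, and has average $\CB$. By (G1) it equals
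$b_0\prod_{r=1}^n[\la/\zeta_r]$, where $b_0\ne0$ and the numbers $\pm Z_r$, with
$Z_r=\zeta_r^p$, are the $2n$ zeros of $\CB$. By (G2),
$\widehat a(Z_r)\widehat d(Z_r)=\CA(Z_r)\CD(Z_r)\ne0$. We can therefore choose $\mu_r\neq0$ with
\begin{equation}\label{mur}
\mu_r^{p}\,\widehat a(Z_r)=\CA(Z_r),\qquad \mu_r^{-p}\,\widehat d(Z_r)=\CD(Z_r).
\end{equation}
Let $s_r$ be the $p$-string of $\zeta_r$. For $\eta\in s_1\times\dots\times s_n$ write
$\eta_r=q^{-h_r}\zeta_r$ with $h_r\ge0$, and define
\begin{equation}\label{basis}
\langle\eta|=\langle0|\prod_{r=1}^n\prod_{k=0}^{h_r-1}
\frac{\SA(q^{-k}\zeta_r)}{\mu_r\,a(q^{-k}\zeta_r)} .
\end{equation}
By \eqref{mur}, any $p$ consecutive factors with the same $r$ multiply to the identity. So
$\langle\eta|$ is well defined and nonzero. Let $\eta^{r\pm}$ be $\eta$ with $\eta_r$ replaced by
$q^{\pm1}\eta_r$.

\begin{thm}\label{thmSOV}
The family $\SB(\la)$ is diagonalizable with simple spectrum. The covectors $\langle\eta|$
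restrict to a basis of the dual of each $\CH_\vt$, and
\begin{equation}\label{sep}
\langle\eta|\ST(\eta_r)=\mu_r\,a(\eta_r)\langle\eta^{r-}|+\mu_r^{-1}d(\eta_r)\langle\eta^{r+}| .
\end{equation}
\end{thm}

\begin{proof}
By construction $\langle\eta|\SA(\eta_r)=\mu_ra(\eta_r)\langle\eta^{r-}|$. Relation \eqref{AB}
with $\nu=\eta_r$ now gives, by induction on $\sum h_r$,
\[
\langle\eta|\SB(\la)=b_0\prod_{r}[\la/\eta_r]\;\langle\eta| .
\]
These $p^n$ eigenvalues have different sets of zeros. For even $N$, passing to
$\langle\eta|\Theta^k$ multiplies the eigenvalue by $q^k$. In both cases we have found $p^N$
distinct eigenvalues, hence an eigenbasis.

It follows that the $p^n$ covectors $\langle\eta|$ span the dual of each $\CH_\vt$. They form a
basis of it, because the dimensions of the $\CH_\vt$ add up to $p^N$.

Finally apply \eqref{qdet} at $\la=q\eta_r$ to $\langle\eta^{r+}|$, which is annihilated by
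$\SB(q\eta_r)$. This gives
$\mu_ra(q\eta_r)\langle\eta|\SD(\eta_r)=a(q\eta_r)d(\eta_r)\langle\eta^{r+}|$, and \eqref{sep}
follows.
\end{proof}

\section{The spectrum of $\ST$}

\subsection{The Baxter operator on a $p$-string}

In this subsection $t,a,d$ are arbitrary Laurent polynomials and $\mu\ne0$. The Baxter operator
\[
(\mathbb D_\mu\psi)(\la)=t(\la)\psi(\la)-\mu\,a(\la)\psi(\la/q)-\mu^{-1}d(\la)\psi(q\la)
\]
acts on the functions on any $p$-string. In the coordinates $\psi(\la),\psi(q\la),\dots,
\psi(q^{2l}\la)$ it is a cyclic tridiagonal $p\times p$ matrix $D(\la,\mu)$. We define
\begin{equation}\label{Qdef}
Q_t(\la,\mu)=\det\big(D(\la,\mu)\text{ with its first column replaced by }
\mathbf 1=(1,\dots,1)^{\rm T}\big).
\end{equation}
This is the first component of $(\adj D)\mathbf1$. Changing the base point of the string only
permutes the coordinates. So the restriction of $Q_t(\cdot,\mu)$ to any string is the vector
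$(\adj D)\mathbf1$.

\begin{lem}\label{string}
\begin{itemize}
\item[\rm a)] One has $\det D=P_t(\La)-\mu^p\,\widehat a(\La)-\mu^{-p}\,\widehat d(\La)$. Here
$P_t$ is a sum over all sets of disjoint pairs $\{y,y/q\}$ in the string of $\la$. Each term is
the product of $-a(y)d(y/q)$ over the pairs and of $t(y)$ over the unpaired points.
\item[\rm b)] One has $\mathbb D_\mu Q_t=\det D$. If $\mathbb D_\mu Q=F(\La)$, then
$(\det D)\,Q=F\,Q_t$.
\item[\rm c)] Suppose that on a given string $\widehat a\neq0$,
$\mu^p\widehat a\ne\mu^{-p}\widehat d$ and $\det D=0$. Then $\ker D$ is a line, spanned by
$\la^kQ_t(\la,q^{-k}\mu)$ for some $k\in\{0,\dots,2l\}$.
\end{itemize}
\end{lem}

\begin{proof}
a) The permutations that contribute to the determinant are the two cyclic shifts and the products
of disjoint transpositions of neighbours.

b) These are the identities $D\adj D=(\adj D)D=\det D$.

c) The equation $\mathbb D_\mu\psi=0$ is a recursion of second order. Its monodromy around the
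string is a $2\times2$ matrix of determinant $\widehat d/(\mu^{2p}\widehat a)\ne1$. Two
independent periodic solutions would make this matrix the identity. So $D$ has rank $p-1$, and
the image of $\adj D$ is $\ker D$. The functions $\la^k$, $0\le k\le 2l$, span all functions on
the string, so $(\adj D)\la^k\ne0$ for some $k$. Since
$\mathbb D_\mu(\la^k\psi)=\la^k\,\mathbb D_{q^{-k}\mu}\psi$, this vector is
$\la^kQ_t(\la,q^{-k}\mu)$.
\end{proof}

\subsection{Eigenvalues, eigenstates and simplicity}

We return to the factorization \eqref{fact}, so that $P_t$ depends only on $t$ and $\Delta$. Put
\begin{equation}\label{FR}
F(\La,\mu)=\CA+\CD-\mu^p\,\widehat a-\mu^{-p}\,\widehat d,\qquad R_t(\La)=P_t-\CA-\CD .
\end{equation}
Then $\det D=R_t+F$, and $F(Z_r,\mu_r)=0$ by \eqref{mur}.

\begin{lem}\label{degree}
For $t\in\CT$, the Laurent polynomial $R_t(\La)$ is even and has degree at most $n-1$.
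\end{lem}

\begin{proof}
It is even and has degree at most $N$, which settles the case of odd $N$. Let $N$ be even and
$t\in\CT_\vt$. To find the term in $\La^{\pm N}$ of $P_t$ we may replace $t$ by
$c_\pm(\vt+\vt^{-1})\la^{\pm N}$ and $\Delta$ by $c_\pm^2q^{\mp N}\la^{\pm2N}$. The latter equals
$a_0(\la)d_0(\la/q)$ with $a_0=c_\pm\vt\la^{\pm N}$ and $d_0=c_\pm\vt^{-1}\la^{\pm N}$. For these
data $\mathbb D_1$ annihilates the constants. By Lemma \ref{string}a) the term is therefore
$\widehat a_0+\widehat d_0=c_\pm^p(\vt^p+\vt^{-p})\La^{\pm N}$. By Lemma \ref{first} this is also
the corresponding term of $\CA+\CD$.
\end{proof}

\begin{thm}\label{thmT}
The spectrum of $\ST$ is simple, and
\begin{equation}\label{funct}
\Sigma_\ST=\{t\in\CT:\ P_t=\CA+\CD\}=\{t\in\CT:\ \det D=F\}.
\end{equation}
For $t\in\Sigma_\ST\cap\CT_\vt$ the eigenstate is the vector $|t\rangle\in\CH_\vt$ given by
\begin{equation}\label{state}
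\langle\eta|t\rangle=\prod_{r=1}^n\eta_r^{k_r}\,Q_t(\eta_r,q^{-k_r}\mu_r).
\end{equation}
Here $k_r\in\{0,\dots,2l\}$ is any exponent for which the $r$-th factor is not identically zero
on $s_r$, and such an exponent exists.
\end{thm}

\begin{proof}
Let $t\in\CT_\vt$. Since the sets $\CT_\vt$ are disjoint, an eigenvector with eigenvalue $t$ lies
in $\CH_\vt$. For $|\psi\rangle\in\CH_\vt$, the function
$\langle\eta|(\ST(\la)-t(\la))|\psi\rangle$ is even in $\la$ and has degree at most $n-1$. It
therefore vanishes if and only if it vanishes at $\eta_1,\dots,\eta_n$. By \eqref{sep}, this holds
for all $\eta$ exactly when $\langle\eta|\psi\rangle$ is annihilated by $\mathbb D_{\mu_r}$ in the
variable $\eta_r$, for every $r$. So the eigenspace of $t$ is
\[
\ker D(\zeta_1,\mu_1)\otimes\dots\otimes\ker D(\zeta_n,\mu_n).
\]
It is nonzero if and only if $\det D(\zeta_r,\mu_r)=R_t(Z_r)$ vanishes for all $r$. By Lemma
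\ref{degree} this means $R_t=0$. In that case \eqref{mur} and (G2) allow us to apply Lemma
\ref{string}c) to each factor. This gives the simplicity and \eqref{state}.
\end{proof}

\noindent{\bf Remark 2.} For even $N$ the condition on the extreme coefficients in the definition
of $\CT$ cannot be omitted from \eqref{funct}. The same proof shows that the eigenvalues of
$q\SA+q^{-1}\SD$ also solve $P_t=\CA+\CD$.

\subsection{Polynomial solutions of the Baxter equation}

\begin{thm}\label{thmB}
For all $\mu\neq0$ outside a finite set, the following holds. An element $t\in\CT$ belongs to
$\Sigma_\ST$ if and only if the equation
\begin{equation}\label{TQ}
t(\la)Q(\la)=\mu\,a(\la)Q(\la/q)+\mu^{-1}d(\la)Q(q\la)+F(\La,\mu)
\end{equation}
has a Laurent polynomial solution free from $p$-strings. In that case $Q_t(\cdot,\mu)$ is its only
Laurent polynomial solution, and it has degree exactly $2lm$. This solution is even for the even
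factorization, and real for the real factorization if $|\mu|=1$.
\end{thm}

\begin{proof}
{\it Existence:} Let $t\in\Sigma_\ST$. Then $\det D=F$, so $Q_t$ solves \eqref{TQ} by Lemma
\ref{string}b). By \eqref{Qdef} it has degree at most $2lm$ in $\la$.

{\it Absence of $p$-strings:} The function $\mu^{-2l}Q_t$ is a polynomial in $1/\mu$. Its value at
$1/\mu=0$ is obtained by keeping only the entries $-a$ of $D$, and it equals
\[
Q_\infty(\la)=\widehat a(\La)/a(q\la)=\prod_{k\ne1}a(q^k\la),
\]
where $k$ runs over the residues mod $p$. This has degree exactly $2lm$. By \eqref{qdet} the zeros
of $a$ lie on the line $\ell=iq^{1/2}\mathbb R$. Since $p$ is odd, the $p$ lines $q^{-k}\ell$ are
distinct. The string through a zero of $Q_\infty$ meets each of them, and $Q_\infty$ has no zero
on $q^{-1}\ell$. So $Q_\infty$ is free from $p$-strings.

Now let $Q$ have degree at most $2lm$, and regard the $p$ polynomials $\la^{2lm}Q(q^k\la)$ as
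binary forms of degree $4lm$. They have a common zero on the projective line exactly when $Q$
vanishes on a string or fails to have degree exactly $2lm$. By elimination theory this is an
algebraic condition on the coefficients of $Q$. For $Q=\mu^{-2l}Q_t$ it does not hold at
$1/\mu=0$, so it holds for only finitely many $\mu$. We discard these values for each
$t\in\Sigma_\ST$. We also discard the finitely many $\mu$ for which $F$ does not have degree
exactly $m$ in $\La$.

{\it Converse and uniqueness:} Let $t\in\CT$ and let $Q$ solve \eqref{TQ}. Lemma \ref{string}b)
gives
\begin{equation}\label{key}
R_t\,Q=F\,(Q_t-Q).
\end{equation}
Suppose that $Q$ is free from $p$-strings. Each zero of $F$ then has a $p$-th root at which
$Q\ne0$, so $R_t$ vanishes there to at least the same order as $F$. But $F$ has $2m\ge2N$ zeros
and $R_t$ has degree at most $n-1$. Hence $R_t=0$, that is, $t\in\Sigma_\ST$. For
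$t\in\Sigma_\ST$, equation \eqref{key} shows that every solution equals $Q_t$.

{\it Symmetries:} In the two cases stated, $Q_t(-\la)$ and $Q_t^*(\la)$ respectively solve the
same equation. By uniqueness they equal $Q_t$.
\end{proof}

\noindent{\bf Remark 3.} For $U_j=V_j=1$ and the real factorization, \eqref{avL} shows that
$\widehat a$ and $\widehat d$ are the eigenvalues of $\CM$. Then $F(\La,1)=0$, which is why no
inhomogeneous term appears in \cite{NT,GN10}.

\subsection{Completeness of the Bethe equations}

We use the even factorization and a value of $\mu$ allowed by Theorem \ref{thmB}. For nonzero
numbers $c,\la_1,\dots,\la_{2lm}$ put
\[
Q(\la)=c\,\la^{-2lm}\prod_{h=1}^{2lm}(\la^2-\la_h^2),\qquad
E(\la)=\mu\,a(\la)Q(\la/q)+\mu^{-1}d(\la)Q(q\la)+F(\La,\mu).
\]
The \emph{Bethe equations} are
\begin{equation}\label{Bethe}
E(\la_h)=0\quad(1\le h\le 2lm),\qquad E_\pm=t_\pm Q_\pm .
\end{equation}
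At a repeated root of $Q$ we require $E$ to vanish to at least the same order. In the last two
equations, $E_\pm$ and $Q_\pm$ are the coefficients of $\la^{\pm pm}$ in $E$ and of
$\la^{\pm2lm}$ in $Q$. We set $t_\pm=0$ for odd $N$, and $t_\pm=c_\pm(\vt+\vt^{-1})$ for even
$N$, where $\vt$ is any one of the sectors. A solution consists of $c$ and the unordered
collection of the $\la_h^2$. It is \emph{admissible} if the numbers $\pm\la_h$ contain no
$p$-string.

\begin{thm}\label{thmBethe}
The map $Q\mapsto t=E/Q$ is a bijection from the admissible solutions of \eqref{Bethe} onto
$\Sigma_\ST$. There are exactly $p^N$ admissible solutions, and the corresponding states
\eqref{state} form an orthogonal basis of $\CH$.
\end{thm}

\begin{proof}
The first group of equations says that $E/Q$ is a Laurent polynomial. It is then even and has
degree at most $m=n+1$. The last two equations say that it belongs to $\CT$. So the admissible
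solutions are precisely the even solutions of \eqref{TQ}, with $t\in\CT$, that have degree exactly
$2lm$ and are free from $p$-strings. Theorem \ref{thmB} gives the bijection. The rest follows from
Theorem \ref{thmT} and the self-adjointness of $\ST$.
\end{proof}

\subsection{The $\SQ$-operator}

\begin{defn}
Let $\SQ(\la)$ be the determinant \eqref{Qdef} with each $t(q^k\la)$ replaced by $\ST(q^k\la)$.
\end{defn}

\begin{thm}\label{thmQ}
The family $\SQ(\la)$ is a Laurent polynomial of degree at most $2lm$. It commutes with
$\SQ(\nu)$, $\ST(\nu)$ and $\Theta$, and
\[
\ST(\la)\SQ(\la)=\mu\,a(\la)\SQ(\la/q)+\mu^{-1}d(\la)\SQ(q\la)+F(\La,\mu).
\]
For the real factorization and $|\mu|=1$, with $\mu$ as in Theorem \ref{thmB}, its coefficients
are self-adjoint.
\end{thm}

\begin{proof}
The operator $\SQ(\la)$ is a polynomial in the $\ST(q^k\la)$, and
$\SQ(\la)|t\rangle=Q_t(\la,\mu)|t\rangle$ on the orthogonal basis of eigenstates. Now apply
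Theorem \ref{thmB}.
\end{proof}

\appendix

\section{Polynomial solutions of the homogeneous equation}\label{appA}

The construction in the proof of Theorem 2 of \cite{N11} starts from $\det D\equiv0$. Under that
hypothesis, its polynomial is obtained in a few lines from Lemma \ref{string}. No conditions on
the zeros of $a$ and $d$ are needed.

\begin{propn}\label{homog}
Let $t,a,d$ be any Laurent polynomials of degree at most $m$, with $a\ne0$ and
$\widehat a\ne\widehat d$. Equation \eqref{hom} has a nonzero polynomial solution if and only if
$\det D(\la,1)\equiv0$. It then has a unique monic solution $Q$ that is free from $p$-strings and
not divisible by $\la^p$. This solution is real if $t$ is real and $d=a^*$. If $t,a,d$ are even,
then
\[
Q(\la)=\la^{k}\prod_{h=1}^{M}(\la^2-\la_h^2),\qquad 0\le k\le2l,\quad M\le2lm,\quad\la_h\ne0 .
\]
\end{propn}

\begin{proof}
Necessity is clear. If $\det D\equiv0$, Lemma \ref{string}c) applies on all but finitely many
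strings. So one of the Laurent polynomials $\la^kQ_t(\la,q^{-k})$ is a nonzero solution, and it
has at most $4lm$ nonzero roots. Multiply it by a power of $\La$ to get a polynomial, and cancel
all factors $\La-c$ with $c\in\BC$. This gives $Q$.

By Lemma \ref{string}c), the ratio of two solutions is a rational function of $\La$. If neither
solution is divisible by any $\La-c$, this function has no zero or pole in $\BC$, so it is
constant. This proves uniqueness. Applying uniqueness to $Q^*(\la)$ and to $\pm Q(-\la)$ gives the
remaining claims.
\end{proof}

\section{Comparison with the printed statement}\label{appB}

The coefficients of \cite{N11} are even Laurent polynomials ${\tt a},{\tt d}$ of degree at most
$N$ that satisfy
\begin{equation}\label{printed}
\widehat{\tt a}=\CA,\qquad {\tt d}={\tt a}^* .
\end{equation}
Lemma 7 of \cite{N11} asserts that every eigenvalue satisfies $\det D\equiv0$ with these
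coefficients. That lemma is deduced from the separated equations, which do not hold with this
choice.

\begin{propn}\label{false}
Let the representation be generic, and let ${\tt a},{\tt d}$ be as above.
\begin{itemize}
\item[\rm a)] For $N=1$ there is an eigenvalue $t$ for which \eqref{hom}, with coefficients
${\tt a},{\tt d}$, has no nonzero polynomial solution.
\item[\rm b)] For any $N$, there is no normalization of the $\SB$-eigenbasis in which every
eigenstate of $\ST$ has a wave function that solves this equation in each variable $\eta_r$. In
particular the product formulae of \cite[Theorem 3]{N11} cannot give all the eigenstates.
\end{itemize}
\end{propn}

\begin{proof}
a) Here $t,{\tt a},{\tt d}$ are constants, so a nonzero polynomial solution requires
$t={\tt a}q^{-k}+{\tt d}q^k$ for some $k$. The operator $\ST$ has $p$ distinct eigenvalues. If all
had this form, then $\tr\ST^2=2p|{\tt a}|^2$. On the other hand \eqref{Lax} gives
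$\tr\SA^2=\tr\SD^2=0$ and
\[
\SA\SD=1+\kappa^4+\kappa^2(q\sv^2+q^{-1}\sv^{-2}),
\]
so that $\tr\ST^2=2p(1+\kappa^4)$. These two values differ, since for $p\ge3$
\[
|{\tt a}|^{2p}=|\CA|^2\le(1+|\kappa|^{2p})^2<(1+\kappa^4)^p .
\]

b) The eigenstates span $\CH$. So in such a normalization \eqref{sep} would hold with coefficients
${\tt a}(\eta_r)$ and ${\tt d}(\eta_r)$. The product of the coefficient leading from $\eta$ to
$\eta^{r-}$ and the one leading back does not depend on the normalization. Hence the even Laurent
polynomial
\[
\delta(\la)=\Delta(\la)-{\tt a}(\la){\tt d}(\la/q)
\]
vanishes on every $s_r$, that is, at $pn>2n$ points with distinct squares.

The degree of $\delta$ is at most $2n$. This is clear for odd $N$. For even $N$, \eqref{printed}
and Lemma \ref{first} show that the extreme coefficients of ${\tt a}$ have modulus $|c_\pm|$, so
the terms $c_\pm^2q^{\mp N}\la^{\pm2N}$ cancel. Therefore $\delta=0$. Taking averages gives
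$\det\CM=\CA\CD$, so $\CB\CC=0$. This contradicts (G1), because $\CC=-\CB^*$.
\end{proof}

For example, let $N=1$ and $p=3$. The characteristic polynomial of $\ST$ is
$t^3-3(1+\kappa^4)t-\CA-\CD$, while the printed equation is $t^3-3|\CA|^{2/3}t-\CA-\CD=0$. The
only root they can share is $0$.

It remains to see that correcting the coefficients does not remove the need for the term $F$.

\begin{propn}\label{needF}
For almost all parameters, there are no Laurent polynomials $a,d$ with
$a(\la)d(\la/q)=\Delta(\la)$ such that \eqref{hom} has a nonzero polynomial solution for some
$t\in\Sigma_\ST$.
\end{propn}

\begin{proof}
Such a solution forces $\det D\equiv0$, hence $\widehat a+\widehat d=P_t=\CA+\CD$. Then
$(\tr\CM)^2-4\det\CM=(\widehat a-\widehat d)^2$ is the square of a Laurent polynomial of degree at
most $N$. These squares form a closed algebraic set, namely the cone over the image of a
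projective space. So it is enough to find one choice of parameters for which
$(\tr\CM)^2-4\det\CM$ is not a square.

Take all $X_j=1$. For $j\ge2$ take $K_j=1$ and $V_j=i$, so that $\CL_j$ is a constant multiple of
$(\La+\La^{-1})\sigma^y$. Take $K_1=2$, $U_1=i$ and $V_1=1$, so that
$\CL_1=5i\sigma^z+2\gamma[\La]\sigma^x$. Then $\tr\CM=0$, and
\[
\det\CM=(\La+\La^{-1})^{2N-2}(1+4\La^2)(1+4\La^{-2})
\]
has simple zeros.
\end{proof}

\end{document}
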